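\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\chib}{\chi_{\mathrm B}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}~}

\begin{document}

\title{\textsc{Asymptotic Safety of Conformally Reduced Gravity to All Orders in the Derivative Expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-Gaussian fixed point of conformally reduced gravity was found in a truncation with two couplings, and calculations with four and six derivatives have suggested that it is an artifact. We study the single-metric flow equation on the conformal class of the four-sphere, keeping all local curvature invariants. For a class of background independent cutoffs, built from the conformal Laplacian and singular at zero momentum, we show that the Einstein--Hilbert action solves this equation to all orders in the derivative expansion. For explicit members of the class there is a fixed point with positive Newton and cosmological constant. Its stability matrix is block triangular, and we prove that it has exactly two relevant directions and no marginal one. The critical exponents of all powers of the scalar curvature and of all six-derivative invariants are given in closed form. Complete trajectories connect the fixed point to the classical regime.
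\end{abstract}

\section{Introduction}\label{s1}

Gravity is asymptotically safe if its renormalization group (RG) flow has an ultraviolet fixed point with finitely many relevant directions \cite{wein}. Most evidence for such a fixed point comes from truncations of the flow equation for the effective average action \cite{wett,mr}. A truncation discards terms that the flow generates, so one has to ask whether its fixed point survives when they are restored. In this paper we answer that question, for a class of cutoffs, at all orders of the derivative expansion in the model where only the conformal factor fluctuates.

\para{(A) The conformal reduction}Reuter and Weyer \cite{rw} observed that background independence forces the cutoff to depend on the background conformal factor. With this dependence included, the conformally reduced Einstein--Hilbert (CREH) truncation has a non-Gaussian fixed point (NGFP) which is attractive in both of its couplings. They proposed that the background dependence of the cutoff, more than the self-interaction of gravitons, is responsible for asymptotic safety.

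\para{(B) Larger truncations}Later work has given conflicting answers. Machado and Percacci \cite{mp} added an $R^2$ term and found no fixed point with positive Newton constant in the pure theory. Knorr \cite{knorr} included all invariants with up to six derivatives and found no physical fixed point beyond the Einstein--Hilbert order. He took this to indicate a truncation artifact, and left open whether a fixed point returns when infinitely many derivatives are kept. On the other hand, fixed points have been found numerically for $R+R^2$ with a proper-time flow \cite{bcc}, and for $f(R)$ actions on spheres \cite{dsz}. Truncations with two derivatives and arbitrary functions of the conformal factor give anything from finitely many relevant directions to a continuum \cite{lpa,dms,bcz}.

\para{(C) Earlier results at all orders}The closest precedent is due to Percacci \cite{perc}. For a large number of free matter fields, with gravitational fluctuations neglected, he showed that a suitable cutoff removes all terms with more than four derivatives from the flow. The exponents are then canonical and the curvature-squared couplings run logarithmically. On spaces of constant curvature, special cutoffs are also known to give exact polynomial solutions of $f(R)$ flows \cite{opv}. We use the same idea of making the higher heat kernel coefficients drop out. Here, however, the fluctuating field is the self-interacting conformal factor, the curvature is not constant, and the feedback of every higher-derivative coupling is included in the stability matrix.

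\para{(D) Results}We consider the single-metric flow equation \eqref{flow} with any shape function satisfying conditions (C1) and (C2) of Section \ref{s3}. We prove the following statements to all orders in the derivative expansion.
\begin{enumerate}
\item The Einstein--Hilbert actions form an invariant surface of the flow. No other invariant is generated, apart from a field independent constant.
\item If the shape function obeys the inequality \eqref{crit}, this surface contains exactly one NGFP that is attractive in both of its directions. It has $g_*>0$ and $\lambda_*>0$. Explicit shape functions obey \eqref{crit}.
\item At any such attractive NGFP the two exponents in the surface are $2$ and $4-6\kappa$, where $0<\kappa<2/3$. The exponents belonging to invariants with $2n\ge4$ derivatives are
\begin{equation}\label{main}
\theta=4-2n-\kappa h ,
\end{equation}
where $h$ is an eigenvalue of a finite matrix that does not depend on the cutoff. They all have negative real part. \emph{The fixed point therefore has exactly two relevant directions and no marginal one.}
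\item For every $G_0>0$ and $\Lambda_0\le0$, a trajectory defined for all $0<k<\infty$ joins the NGFP to these infrared values of the Newton and cosmological constant.
\end{enumerate}
One and the same cutoff works at every order, and no expansion in a small parameter is made.

\para{(E) The tools}Three known structures enter. The first is the absence of a logarithm in the Green function of the conformal Laplacian, which is the Euclidean form of Huygens' principle. The second is the relation between the regularized trace of this Green function and its regular part, studied by Morpurgo and by Ludewig \cite{trace}. We derive the special cases that we need. The third is the one-loop anomalous dimension operator of $\phi^4$-theory, due to Kehrein, Wegner and Pismak \cite{kwp}, which turns out to give the numbers $h$. That operator is non-negative on polynomials in the field. Curvature invariants contain negative powers of the field, where the known argument fails, so we prove a new bound.

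\para{(F) Scope}Like \cite{rw,mp,knorr}, we use the single-metric approximation. We work in four dimensions and on the conformal class of the round sphere. Our cutoffs diverge at zero momentum, which is essential for the result. It is known that the background dependence of a cutoff, and infrared singular cutoffs in particular, can alter single-metric flows and even decide whether a fixed point exists \cite{lp}. Accordingly, $g_*$, $\lambda_*$ and $\kappa$ depend on the cutoff. We do not contradict \cite{mp,knorr}, which use an exponential split of the metric and regular cutoffs. We show that the disappearance of the fixed point found there is not a scheme independent feature of conformally reduced gravity.

\medskip
Section \ref{s2} describes the theory space and Section \ref{s3} the cutoff. In Section \ref{s4} we evaluate the flow and its linearization. Section \ref{s5} treats the fixed point, its exponents and the trajectories, and Section \ref{s6} is a summary.

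\section{The Conformally Reduced Theory Space}\label{s2}

We consider all smooth metrics on $S^4$ that are conformal to the round one. In stereographic coordinates they read $g_{\mu\nu}=\phi^2\delta_{\mu\nu}$ with $\phi>0$. The conformal Laplacian
\begin{equation}
Y=-\Box+\tfrac16R,\qquad Y\psi=-\phi^{-3}\,\partial^2(\phi\psi),
\end{equation}
is strictly positive. Its Green function with respect to $\sqrt g\,d^4y$ is
\begin{equation}\label{green}
Y^{-1}(x,y)=\frac{1}{4\pi^2\,\phi(x)\phi(y)\,|x-y|^2}.
\end{equation}

As in \cite{rw}, fluctuations are linear in $\phi$. The Hessian $F''$ of a functional $F$ is defined by
\begin{equation}
\frac{d^2}{d\epsilon^2}\,F[\phi(1+\epsilon\psi)]\Big|_{\epsilon=0}=\int\!\sqrt g\;\psi\,F''\psi .
\end{equation}
We have $\sqrt g=\phi^4$ and $\sqrt gR=-6\phi\,\partial^2\phi$. The Einstein--Hilbert action and its Hessian on an arbitrary background of our class are therefore
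\begin{equation}\label{EH}
S_{\rm EH}=\frac1{16\pi G}\int\!\sqrt g\,(2\Lambda-R),\qquad
S_{\rm EH}''=-\frac3{4\pi G}\,(Y-2\Lambda).
\end{equation}

Let $\II_n$ be the space of integrals $\int\!\sqrt g\,P$, where $P$ is a scalar polynomial in the curvature and its covariant derivatives with $2n$ derivatives of the metric in total. We regard them as functionals of $\phi$ and drop constants, which have no effect on the flow. In particular the Gauss--Bonnet term is dropped. Each $\II_n$ is finite dimensional, and the theory space is built from all of them.

The Weyl tensor vanishes, so $\II_0$, $\II_1$ and $\II_2$ are spanned by the integrals of $1$, $R$ and $R^2$. With $S_{\mu\nu}$ the traceless Ricci tensor, $\II_3$ is spanned by the integrals of
\begin{equation}\label{six}
\tr S^3,\qquad R\tr S^2,\qquad |\nabla R|^2,\qquad R^3
\end{equation}
(see \cite{knorr}). No explicit basis will be needed for $n>3$.

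\section{Effective Average Action and Cutoff}\label{s3}

\para{(A) The flow equation}The effective average action $\Gamma_k[f;\chib]$ depends on a fluctuation $f$ and a background conformal factor $\chib$. It satisfies \cite{wett,rw}
\begin{equation}\label{exact}
k\partial_k\Gamma_k[f;\chib]=\tfrac12\Tr\Big[\big(\Gamma_k^{(2)}+\RR_k[\chib]\big)^{-1}k\partial_k\RR_k[\chib]\Big].
\end{equation}
In the single-metric approximation one sets $f=0$ and $\chib=\phi$, and replaces $\Gamma_k^{(2)}$ by the Hessian of $\overline\Gamma_k[\phi]=\Gamma_k[0;\phi]$:
\begin{equation}\label{flow}
k\partial_k\overline\Gamma_k=\tfrac12\Tr\Big[\big(\overline\Gamma_k''+\RR_k\big)^{-1}k\partial_k\RR_k\Big].
\end{equation}
We keep $\phi(x)$ arbitrary. The derivative expansion is the expansion of the trace for $k\to\infty$ at fixed metric and fixed dimensionless couplings. The symbol $\simeq$ means equality to all orders in this expansion. We use the notation
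\begin{equation}
g_k=k^2G_k,\qquad \lambda_k=\Lambda_k/k^2,\qquad \eta=k\partial_k\ln G_k .
\end{equation}

\para{(B) The cutoff}We take
\begin{equation}\label{cutoff}
\RR_k=-\frac{3}{4\pi G_k}\,k^2\,r(Y/k^2).
\end{equation}
This operator is built covariantly from the background metric, and no other metric enters. For a flat background it has the form used in \cite{rw}. We impose two conditions on the shape function.
\begin{enumerate}
\item[(C1)] $r$ is smooth, non-negative and non-increasing on $(0,\infty)$. Together with all its derivatives, it decays faster than any power as $z\to\infty$.
\item[(C2)] There are constants $c,\alpha>0$ such that $r(z)=c\,e^{\alpha/z}$ for small $z$.
\end{enumerate}
Low modes are thus suppressed and high modes are not. Cutoffs that diverge at $z=0$ like a power are in common use \cite{morris}, and (C2) is a stronger divergence. We put
\begin{equation}
p=\inf_{z>0}\,\big(z+r(z)\big)>0 .
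\end{equation}
The regularized Einstein--Hilbert Hessian is invertible for $\lambda<p/2$, which we assume throughout.

\section{The RG Equations to All Orders}\label{s4}

\subsection{The Heat Kernel of the Conformal Laplacian}

\para{(A) Standard formulas}Let $d$ be the geodesic distance. Near the diagonal the heat kernel has the expansion \cite{heat}
\begin{equation}\label{hk}
e^{-tY}(x,y)\sim\frac{e^{-d^2/4t}}{(4\pi t)^2}\sum_{m\ge0}u_m(x,y)\,t^m=\sum_{j\in\mathbb Z}b_j(x,y)\,t^{-j}.
\end{equation}
The second form is obtained by expanding the exponential. It is a Taylor series about $x=y$, with
\begin{equation}
b_j=\frac1{16\pi^2}\sum_{i\ge\max(0,j-2)}\frac{(-d^2/4)^i}{i!}\,u_{i+2-j}.
\end{equation}
For a differential operator $A$ put $B_j(A)=\int\!\sqrt g\,(A_xb_j)(x,x)$. If $U$ is smooth on $[0,\infty)$ and decays rapidly with all its derivatives, then \cite{heat}
\begin{equation}\label{Q}
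\Tr\big[A\,U(Y/k^2)\big]\simeq\sum_jk^{2j}\,Q_j[U]\,B_j(A),
\end{equation}
where $Q_j[U]=\Gamma(j)^{-1}\int_0^\infty z^{j-1}U\,dz$ for $j>0$, and $Q_{-m}[U]=(-1)^mU^{(m)}(0)$ for $m\ge0$.

We can read off $b_1$ and $b_2$ from the kernels $Y^{-j}=\int_0^\infty t^{j-1}e^{-tY}dt$, $j=1,2$. For $i\ge0$, the integral $\int_0^1t^{i-1}e^{-d^2/4t}dt$ equals $-\frac{(-d^2/4)^i}{i!}\ln d^2$ plus an analytic function of $d^2$. For $i=-1$ there is no logarithm. Hence \emph{$b_j$ is the coefficient of $-\ln d^2$ in the expansion of $Y^{-j}(x,y)$.}

\para{(B) The coefficient $\boldsymbol{b_1}$}The Green function \eqref{green} contains no logarithm. Therefore $b_1$ vanishes to all orders about the diagonal, and
\begin{equation}\label{huy}
B_1(A)=0\quad\text{for every differential operator }A .
\end{equation}
In particular $u_1(x,x)=0$.

\para{(C) The coefficient $\boldsymbol{b_2}$}Put the origin at the point of interest. Write $\langle\,\cdot\,\rangle$ for the average over unit vectors $\omega\in S^3$. Let $e_A$ be a real orthogonal basis of homogeneous harmonic polynomials, of degrees $\ell_A$, with
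\begin{equation}
e_0=1,\qquad\langle e_Ae_B\rangle=\frac{\delta_{AB}}{\ell_A+1}.
\end{equation}
For $w=|w|\,\omega$ and $|x|<|w|$, the Gegenbauer expansion reads $|x-w|^{-2}=\sum_Ae_A(x)e_A(\omega)|w|^{-2-\ell_A}$. By \eqref{green},
\begin{equation}
Y^{-2}(x,y)=\frac1{16\pi^4\phi(x)\phi(y)}\int\! d^4w\,\frac{\phi^2(w)}{|x-w|^2\,|y-w|^2}.
\end{equation}

Replace $(x,y)$ by $(\epsilon x,\epsilon y)$ and expand in $\epsilon$. The regions $|w|<C\epsilon$, with $C>\max(|x|,|y|)$ fixed, and $|w|>1$ give only powers of $\epsilon$. In between we insert the Gegenbauer expansion twice. The homogeneous Taylor term $(\phi^2)_L$ of degree $L$ leads to the radial integral $\int_{C\epsilon}^1|w|^{L-\ell_A-\ell_B-1}d|w|$. This produces $\ln\epsilon$ precisely when $L=\ell_A+\ell_B$. Since $S^3$ has volume $2\pi^2$, we obtain
\begin{equation}\label{K}
16\pi^2\,\phi(x)\phi(y)\,b_2(x,y)=\sum_{A,B}K_{AB}\,e_A(x)e_B(y),\qquad
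K_{AB}=\big\langle(\phi^2)_{\ell_A+\ell_B}\,e_Ae_B\big\rangle .
\end{equation}

\para{(D) The trace of $\boldsymbol{Y^{-1}}$}Write $B_j=B_j(1)$. Then $B_j=0$ for $j>2$, and $B_2=\int\!\sqrt g/16\pi^2$. The coefficient $B_0$ is field independent. Indeed, under $\delta\phi=\psi\phi$ we have $\delta\Tr e^{-tY}=-2t\,\partial_t\Tr(\psi e^{-tY})$, which has no $t^0$ term.

Since $B_1=0$, there is a finite number $\zeta$ such that, for $\tau\to0$,
\begin{equation}\label{zeta}
\int_\tau^\infty\!\Tr e^{-tY}dt\;\sim\;\zeta+\sum_{j\ne1}\frac{B_j\,\tau^{1-j}}{j-1}.
\end{equation}
To compute it, subtract the terms $m=0,1$ of \eqref{hk} from the heat kernel for $t<1$. The $t$-integral of the remainder is continuous at $x=y$. The term $m=1$ contributes $O(d\ln d)$, because $u_1(x,x)=0$. The term $m=0$ integrates to $u_0e^{-d^2/4}/4\pi^2d^2$ off the diagonal. On the diagonal, with lower limit $\tau$, it gives $(\tau^{-1}-1)/16\pi^2$. The two finite parts agree, so
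\begin{equation}
\zeta=\int\!\sqrt g\;\lim_{y\to x}\Big[Y^{-1}(x,y)-\frac{u_0(x,y)}{4\pi^2d^2}\Big].
\end{equation}

A M\"obius transformation lets us assume $x=0$ and $\phi(y)=1+\phi_2(y)+O(|y|^3)$, with $\phi_2$ a quadratic form. Then $R_{\mu\nu}y^\mu y^\nu=-4\phi_2+\frac16R|y|^2$. Up to $O(|y|^3)$,
\begin{equation}
\frac{|y|^2}{d^2}=1-\tfrac23\phi_2,\qquad
u_0=1+\tfrac1{12}R_{\mu\nu}y^\mu y^\nu=1-\tfrac13\phi_2+\tfrac1{72}R|y|^2 .
\end{equation}
Also $4\pi^2|y|^2\,Y^{-1}(0,y)=1-\phi_2$ to this order. The terms with $\phi_2$ cancel, and we find
\begin{equation}\label{zetaR}
\zeta=-\frac1{288\pi^2}\int\!\sqrt g\,R
\end{equation}
for every metric in our conformal class.

\subsection{The Flow of the Einstein--Hilbert Action}

Insert $\overline\Gamma_k=S_{\rm EH}$ with running couplings into \eqref{flow}. By \eqref{EH} and \eqref{cutoff}, the right-hand side is $\frac12\Tr W(Y/k^2)$, where
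\begin{equation}\label{W}
W(z)=\frac{(2-\eta)\,r-2z\,r'}{z+r-2\lambda}.
\end{equation}
For small $z$, condition (C2) gives
\begin{equation}
W(z)=\Big(\frac{2\alpha}z+2-\eta\Big)\Big(1-\frac{z-2\lambda}{z+r-2\lambda}\Big).
\end{equation}
The last fraction vanishes at $z=0$ together with all its derivatives, whatever the value of $\lambda$.

Split $W=2\alpha\,e^{-z}/z+U$. The function $U$ is smooth at the origin, with the same Taylor series as $2-\eta+2\alpha(1-e^{-z})/z$. Thus
\begin{equation}
Q_{-m}[U]=(2-\eta)\,\delta_{m0}+\frac{2\alpha}{m+1},\qquad m\ge0 .
\end{equation}
The trace of the other term is $2\alpha k^2$ times \eqref{zeta} at $\tau=k^{-2}$. It contains $k^{-2m}B_{-m}$ with the coefficient $-2\alpha/(m+1)$, so all terms with $m\ge1$ cancel in the sum. Using \eqref{huy} and \eqref{zetaR}, we are left with
\begin{equation}\label{closed}
\tfrac12\Tr W(Y/k^2)\simeq\frac{k^4\,Q_2[W]}{32\pi^2}\int\!\sqrt g\;-\;\frac{\alpha k^2}{288\pi^2}\int\!\sqrt g\,R\;+\;\frac{2-\eta}2\,B_0 .
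\end{equation}
The last term is a constant. \emph{The flow therefore preserves the Einstein--Hilbert form of the action to all orders in the derivative expansion.} This is result 1.

Comparing coefficients gives
\begin{equation}\label{beta}
\eta=-\frac{\alpha}{18\pi}\,g_k,\qquad
k\partial_kg_k=(2+\eta)\,g_k,\qquad
k\partial_k\lambda_k=(\eta-2)\lambda_k+\frac{g_k}{4\pi}\,Q_2[W].
\end{equation}

\subsection{Higher-Derivative Perturbations}\label{s43}

\para{(A) Triangularity}Add to the action a term $v_k\,k^{4-2n}F$, with $F\in\II_n$ and $n\ge2$, and work to first order in $v_k$. Equation \eqref{closed} holds for all values of $G$, $\Lambda$ and $\eta$. Hence the induced changes of these quantities contribute only to $\II_0\oplus\II_1$. The change of the Hessian by $F''$ contributes
\begin{equation}\label{lin}
v_k\,k^{4-2n}\,\frac{2\pi G_k}{3k^2}\,\Tr\big[F''M(Y/k^2)\big],\qquad
M(z)=\frac{W(z)}{z+r-2\lambda}.
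\end{equation}
By (C2), $M$ vanishes to infinite order at $z=0$. So $Q_j[M]=0$ for $j\le0$, and the term $j=1$ of \eqref{Q} is absent by \eqref{huy}. Dimensional analysis shows that $B_j(F'')\in\II_{n+2-j}$. Since only $j\ge2$ occurs, \emph{a perturbation with $2n$ derivatives generates no term with more than $2n$ derivatives.}

\para{(B) The diagonal blocks}Only $j=2$ preserves the number of derivatives. Write $F=\int d^4x\,\FF$ with $\FF=\sqrt g\,P$. Decompose the Taylor series of $\phi$ about the point where $\FF$ is evaluated as
\begin{equation}\label{jets}
\phi(x)=\sum_Aa_A\,e_A(x)+|x|^2\rho(x).
\end{equation}
This decomposition is unique. The density $\FF$ is a function of the $a_A$ and of the Taylor coefficients of $\rho$, which we call the $\rho$-variables. We write $\partial_A=\partial/\partial a_A$ at fixed $\rho$.

To compute $B_2(F'')$, we take the second variation of $\FF$ and replace $\delta\phi(x)\,\delta\phi(y)$ by $\phi(x)\phi(y)b_2(x,y)$. By \eqref{K}, this kernel contains only harmonic polynomials. Hence
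\begin{equation}\label{H}
B_2(F'')=\frac1{8\pi^2}\,\HH F,\qquad
\HH F=\int\! d^4x\,H\FF,\qquad
H=\frac12\sum_{A,B}K_{AB}\,\partial_A\partial_B .
\end{equation}
The kernel $b_2$ is a covariant object, so $H\FF$ is again an invariant density with $2n$ derivatives. Neither $H$ nor $\HH$ depends on the cutoff.

By \eqref{lin} and \eqref{H}, the diagonal block of the linearized flow on $\II_n$ is
\begin{equation}\label{block}
k\partial_k=-(4-2n)+\kappa\,\HH,\qquad \kappa=\frac{g_k}{12\pi}\,Q_2[M].
\end{equation}

\section{Asymptotic Safety to All Orders}\label{s5}

\subsection{Antiscreening}

The anomalous dimension in \eqref{beta} is negative for $g_k>0$. Newton's constant is given by
\begin{equation}\label{G}
\frac1{G_k}=\frac1{G_0}+\frac{\alpha k^2}{36\pi}.
\end{equation}
The only source of this running is the term $\zeta$, which comes from the part $\frac12\Tr\RR_k^{-1}k\partial_k\RR_k$ of the trace in the strongly suppressed modes. If the cutoff were built from a rigid metric, this part would be field independent. So the antiscreening is entirely due to the background dependence of the cutoff, as envisaged in \cite{rw}. The singularity (C2) is also needed: if $r$ were smooth at $z=0$, then \eqref{huy} would give $\eta=0$.

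The running \eqref{G} is not an effect of the single-metric approximation. Normalize the cutoff \eqref{cutoff} with the constant $G_0$ in place of $G_k$, and let $Y$ refer to the background. Then
\begin{equation}
\Gamma_k[f;\chib]=S_{\rm EH}[\chib+f]\Big|_{G=G_0,\,\Lambda=0}+\tfrac12\Tr\ln\Big(1+\frac{k^2r(Y/k^2)}{Y}\Big)
\end{equation}
solves the full equation \eqref{exact}, as differentiation shows. Its $k$-derivative is \eqref{closed} at $\lambda=\eta=0$, so its background Newton constant also obeys \eqref{G}. In this solution the fluctuation is free. We now return to the interacting flow \eqref{beta}.

\subsection{Fixed Points}

Put $g_*=36\pi/\alpha$ and $\xi=g_k/g_*$, so that $\eta=-2\xi$. Equations \eqref{beta} become
\begin{equation}\label{sys}
k\partial_k\xi=2\xi(1-\xi),\qquad
k\partial_k\lambda=-2(1+\xi)\lambda+\frac{9\xi}{\alpha}\,q(\lambda,\xi),
\end{equation}
where
\begin{equation}
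q(\lambda,\xi)=\int_0^\infty\! dz\;z\,\frac{2(1+\xi)\,r-2z\,r'}{z+r-2\lambda}.
\end{equation}
For $\xi\ge0$ the function $q$ is positive, increasing in both arguments, and strictly convex in $\lambda$.

There is a Gaussian fixed point at $\xi=\lambda=0$. An NGFP requires $\xi=1$ and a zero of
\begin{equation}
\Phi(\lambda)=4\lambda-\frac9\alpha\,q(\lambda,1).
\end{equation}
This function is strictly concave, and negative for $\lambda\le0$. So it has at most one zero $\lambda_*$ with $\Phi'(\lambda_*)>0$, and that zero is positive. The system \eqref{sys} is triangular, with critical exponents
\begin{equation}\label{plane}
\theta_g=2,\qquad \theta_\lambda=\Phi'(\lambda_*)=4-6\kappa .
\end{equation}
Here we used $\partial_\lambda q=2Q_2[M]$, and $\kappa$ is from now on evaluated at the fixed point. The NGFP is attractive in both directions exactly when $0<\kappa<2/3$. In contrast to \cite{rw}, these two exponents are real.

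\para{(A) An existence criterion}Define $I=\int_0^\infty z\ln(1+r/z)\,dz$. We have
\begin{equation}
\frac{2(r-zr')}{z+r}=-2z\,\frac d{dz}\ln\Big(1+\frac rz\Big),\qquad
\frac r{z+r}\le\ln\Big(1+\frac rz\Big).
\end{equation}
An integration by parts then gives $q(0,1)\le6I$. Since $z+r-p/2\ge(z+r)/2$, we also have $q(p/4,1)\le2q(0,1)$. Hence $\Phi(p/4)\ge p-108\,I/\alpha$. If
\begin{equation}\label{crit}
108\,I<\alpha\,p ,
\end{equation}
then $\Phi(0)<0<\Phi(p/4)$. By concavity there is a zero $\lambda_*\in(0,p/4)$ with $\Phi'(\lambda_*)>0$.

\para{(B) Examples}Let $r_0$ satisfy (C1) and equal a positive constant near $z=0$. Denote its values of $I$ and $p$ by $I_0$ and $p_0$. Let $\vartheta$ be a smooth non-increasing function which equals $1$ near $0$ and vanishes on $[1,\infty)$. Then
\begin{equation}
r(z)=r_0(z)\,\exp\Big(\frac\alpha z\,\vartheta(z/\delta)\Big)
\end{equation}
satisfies (C1) and (C2), with $p\ge p_0$ and $I\le I_0+\alpha\delta$. So \eqref{crit} holds whenever $I_0/\alpha+\delta<p_0/108$. Every such $r_0$ can thus be made to satisfy \eqref{crit} by changing it on an arbitrarily small interval $(0,\delta)$.

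For instance, let $r_0=1$ on $[0,1]$ and $r_0=0$ on $[2,\infty)$. Then $p_0\ge1$ and $I_0\le2$, and we may take $\alpha=500$, $\delta=1/250$. This establishes result 2.

\subsection{Critical Exponents of the NGFP}

By Section \ref{s43}, each space $\II_0\oplus\dots\oplus\II_n$ with $n\ge1$ is invariant under the linearized flow. The critical exponents are minus its eigenvalues. They consist of \eqref{plane} and, by \eqref{block}, the numbers \eqref{main}, where $h$ runs over the eigenvalues of $\HH$ on $\II_n$. Raising the order of the truncation adds new exponents and leaves the old ones unchanged. It remains to control $h$.

\para{(A) Powers of the scalar curvature}Let $E=-\partial^2\phi$, which is a multiple of a $\rho$-variable. Then $\sqrt gR^n=6^nE^na_0^{4-3n}$. Since $K_{00}=a_0^2$, this is an eigenvector of $H$ with $h=\frac12(3n-4)(3n-3)$. The exponent is
\begin{equation}\label{Rn}
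\theta_{R^n}=4-2n-\tfrac32\,\kappa\,(n-1)(3n-4).
\end{equation}
For $n=0,1$ this formula reproduces \eqref{plane}. For $n=2$ it gives $\theta=-3\kappa<0$, which settles $\II_2$. From now on $n\ge3$.

\para{(B) Reduction to harmonic variables}The space $\II_n$ is a quotient of the finite dimensional space of invariant densities. So every eigenvalue $h$ of $\HH$ is an eigenvalue of $H$, with some eigendensity $\FF$. This density is a Laurent polynomial in $a_0$ and a polynomial in the other variables of \eqref{jets}. It has degree $4-2n$ in $\phi$ and contains $2n$ derivatives.

The operator $H$ never lowers the degree in the $\rho$-variables. The part that preserves this degree is
\begin{equation}\label{H0}
H_0=\frac12\sum V_{ABCD}\,a_Ca_D\,\partial_A\partial_B,\qquad
V_{ABCD}=\delta_{\ell_A+\ell_B,\,\ell_C+\ell_D}\,\langle e_Ae_Be_Ce_D\rangle .
\end{equation}
Up to normalization, this is the one-loop operator of \cite{kwp}.

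Take a monomial in the $\rho$-variables of the lowest degree $e$ that occurs in $\FF$. Its coefficient $\Psi(a)\neq0$ satisfies $H_0\Psi=h\Psi$. Each $\rho$-variable carries at least two derivatives. Therefore $\Psi$ has degree $-N$ in the $a_A$ and contains $D$ derivatives, where
\begin{equation}\label{ND}
N=2n-4+e\ge2,\qquad D\le2n-2e .
\end{equation}
If $e=0$, then $D=2n$ and $\Psi$ is invariant under $SO(4)$.

\para{(C) A scalar product}The monomials in $\Psi$ have the form $a_0^{-\nu}a_{A_1}\cdots a_{A_m}$, with all $A_i\ne0$ and $\nu=N+m$. On complex polynomials in the $a_A$ with $A\ne0$, let $(\cdot,\cdot)_0$ be the Fock product, for which $a_A^\dagger=\partial_A$. We extend it by the positive definite product
\begin{equation}\label{prod}
\big(a_0^{-\nu}X,\;a_0^{-\nu'}X'\big)=\delta_{\nu\nu'}\,\frac{(X,X')_0}{(\nu-1)!}.
\end{equation}

Sort the terms of \eqref{H0} by the number of indices equal to $0$. With primed sums running over non-zero indices, this gives
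\begin{equation}
H_0=H_{\rm d}+H'+T\,\partial_0+a_0\,T^\dagger ,
\end{equation}
where
\begin{align}
H_{\rm d}&=\tfrac12a_0^2\partial_0^2+2a_0\partial_0{\sum}'\frac{a_A\partial_A}{\ell_A+1},\\
H'&=\tfrac12{\sum}'V_{ABCD}\,a_Ca_D\,\partial_A\partial_B,\qquad
T={\sum}'V_{A0CD}\,a_Ca_D\,\partial_A .
\end{align}
Since $\partial_0a_0^{-\nu}=-\nu a_0^{-\nu-1}$, we have
\begin{equation}
\big(T\partial_0\,a_0^{-\nu}X,\;a_0^{-\nu-1}X'\big)=-\frac{(TX,X')_0}{(\nu-1)!}
=-\big(a_0^{-\nu}X,\;a_0T^\dagger\,a_0^{-\nu-1}X'\big).
\end{equation}
So $T\partial_0+a_0T^\dagger$ is anti-Hermitian and does not contribute to $\RE h$.

Next put $Z_L(\omega)=\sum'_{\ell_C+\ell_D=L}e_C(\omega)e_D(\omega)\,a_Ca_D$. Then $H'=\frac12\sum_L\langle Z_LZ_L^\dagger\rangle$ is a sum of non-negative operators. We keep only its term $H_2'$ with $L=2$ and obtain
\begin{equation}\label{range}
\RE h\;(\Psi,\Psi)\;\ge\;\big(\Psi,(H_{\rm d}+H_2')\Psi\big).
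\end{equation}

Let $m_\ell$ be the number of factors of degree $\ell$ in a monomial. Both operators in \eqref{range} preserve all $m_\ell$. The first is diagonal:
\begin{equation}
H_{\rm d}=\frac{\nu(\nu+1)}2-2\nu\sum_{i=1}^m\frac1{\ell_{A_i}+1}=\frac\nu2\,\Sigma,
\end{equation}
where
\begin{equation}
\Sigma=N+1+\sum_{i=1}^m\Big(1-\frac4{\ell_{A_i}+1}\Big)\;\ge\;N+1-m_1-\frac{m_2}3 .
\end{equation}
The second acts only on the vector $\mathbf a$ of the four variables with $\ell=1$, for which $e_\mu=\sqrt2\,x_\mu$. The average $\langle\omega_\mu\omega_\nu\omega_\rho\omega_\sigma\rangle$ is $1/24$ times the sum of the three products of Kronecker symbols. Hence, on polynomials in $\mathbf a$ of degree $m_1$ and spin $s$,
\begin{equation}\label{H2}
H_2'=\frac{m_1(m_1-1)}6+\frac{|\mathbf a|^2\nabla_{\mathbf a}^2}{12}
=\frac{m_1(m_1-1)}6+\frac{(m_1-s)(m_1+s+2)}{12}.
\end{equation}

\para{(D) The bound}Suppose first that $e\ge1$. Then \eqref{ND} gives $m_1+m_2/3\le D\le N+1$. So $\Sigma\ge0$ on every monomial, and $\RE h\ge0$.

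Now let $e=0$, so that $N+1=2n-3$ and $\sum_\ell\ell\,m_\ell=2n$. Decompose $\Psi$ according to the numbers $m_\ell$. The components are orthogonal, and each is $SO(4)$ invariant. The value $m_1=2n-1$ cannot occur, which leaves four cases.
\begin{itemize}
\item $m_1\le2n-4$. Here $m_2\le(2n-m_1)/2$, so $\Sigma\ge\frac56(2n-m_1)-3>0$.
\item $m_1=2n-3$. The remaining factor has $\ell=3$, so $\Sigma=0$.
\item $m_1=2n-2$. The remaining factor has $\ell=2$, so the polynomial in $\mathbf a$ has spin $2$. With $\nu=4n-5$ and $\Sigma=-4/3$, equation \eqref{H2} gives $H_{\rm d}+H_2'=(n-1)(3n-11)/3$.
\item $m_1=2n$. The polynomial has spin $0$. With $\nu=4n-4$ and $\Sigma=-3$, we get $H_{\rm d}+H_2'=n^2-6n+6$.
\end{itemize}
The third value exceeds the fourth by $(4n-7)/3>0$. Altogether,
\begin{equation}\label{bound}
\RE h\;\ge\;\min\big(0,\;n^2-6n+6\big)\qquad(n\ge3).
\end{equation}
The right-hand side is $-3$ for $n=3$, is $-2$ for $n=4$, and vanishes for $n\ge5$. Thus
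\begin{equation}
\RE\theta\le
\begin{cases}
-2+3\kappa,&n=3,\\
-4+2\kappa,&n=4,\\
4-2n,&n\ge5 .
\end{cases}
\end{equation}
All of these are negative because $\kappa<2/3$. Together with \eqref{Rn} for $n=2$, this proves result 3: \emph{whenever the NGFP is attractive in the Einstein--Hilbert plane, every other direction of theory space is irrelevant.}

\para{(E) The six-derivative exponents}At the order studied in \cite{knorr} we can be more explicit. Let $\sigma_{\mu\nu}$ be the traceless part of $\phi\,\partial_\mu\partial_\nu\phi-2\partial_\mu\phi\,\partial_\nu\phi$. Up to constant factors, the densities \eqref{six} are
\begin{equation}
\phi^{-8}\tr\sigma^3,\qquad E\phi^{-7}\tr\sigma^2,\qquad
\big|\phi^{-2}\partial E-3\phi^{-3}E\,\partial\phi\big|^2,\qquad E^3\phi^{-5}.
\end{equation}
They have degrees $0,1,2,3$ in $E$ and its derivatives. Neither $H$ nor the integrations by parts that lead back to the list \eqref{six} lower this degree. Hence $\HH$ is triangular, and $H_0$ gives its diagonal entries.

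By covariance we may evaluate at a point with $\phi=1$ and $\partial\phi=0$. Write a harmonic variation as $f_0+f_\mu x^\mu+\frac12\hat f_{\mu\nu}x^\mu x^\nu+\dots$, and denote contraction with $K_{AB}$ by square brackets. At $\rho=0$, equation \eqref{K} gives
\begin{gather}
[f_0f_0]=1,\qquad[f_0f_\mu]=0,\qquad[f_0\hat f_{\mu\nu}]=\tfrac23\sigma_{\mu\nu},\qquad[f_\mu f_\nu]=\tfrac13\sigma_{\mu\nu},\notag\\
[\tr\hat f^2]=\tr\sigma^2,\qquad[\tr\sigma\hat f^2]=\tfrac13\tr\sigma^3 .
\end{gather}
The first-order change of $\sigma$ is $\hat f+f_0\sigma$. Its second-order change, the traceless part of $f_0\hat f_{\mu\nu}-2f_\mu f_\nu$, contracts to zero. It follows that
\begin{align}
H_0\,\phi^J\tr\sigma^3&=\big(\tfrac12J(J-1)+5J+8\big)\,\phi^J\tr\sigma^3,\\
H_0\,\phi^J\tr\sigma^2&=\big(\tfrac12J(J-1)+\tfrac{10}3J+\tfrac{10}3\big)\,\phi^J\tr\sigma^2 .
\end{align}
With $J=-8$ and $J=-7$ these give $h=4$ and $h=8$. In the third density only the term $\phi^{-4}|\partial E|^2$ contributes to the diagonal entry, giving $h=10$. The fourth has $h=15$. The six-derivative exponents are therefore
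\begin{equation}
\theta=-2-4\kappa,\qquad-2-8\kappa,\qquad-2-10\kappa,\qquad-2-15\kappa .
\end{equation}

\subsection{The Phase Portrait}

Consider the strip $0<\xi<1$, $\lambda\le\lambda_*$. On its boundary $\lambda=\lambda_*$ we have $q(\lambda_*,\xi)\le q(\lambda_*,1)=4\alpha\lambda_*/9$. Equation \eqref{sys} then gives $k\partial_k\lambda\le-2(1-\xi)\lambda_*<0$. For $\lambda\le0$ we have $k\partial_k\lambda>0$. A trajectory in the strip therefore stays there as $k$ grows, with $\lambda$ bounded and $\xi\to1$.

The right-hand side of the $\lambda$-equation tends to $-\Phi(\lambda)$, uniformly on bounded parts of the strip. This limit is positive for $\lambda<\lambda_*$, so $\lambda\to\lambda_*$. \emph{Every trajectory in the strip tends to the NGFP as $k\to\infty$.}

For the infrared end, fix $G_0>0$ and $y_0=\Lambda_0/G_0\le0$. With $G_k$ given by \eqref{G}, the equation for $y_k=\Lambda_k/G_k$ reads
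\begin{equation}
y_k=y_0+\frac1{4\pi}\int_0^k\!dk'\,k'^3\;q\Big(\frac{G_{k'}\,y_{k'}}{k'^2},\;\xi_{k'}\Big).
\end{equation}
Consider continuous functions on a small interval $[0,k_1]$ with $0\le y_k-y_0\le q(\lambda_*,1)\,k^4/16\pi$. For these, the first argument of $q$ stays below $\lambda_*$, where $q$ and $\partial_\lambda q$ are bounded. The right-hand side therefore maps this set into itself. It is a contraction in the supremum norm, with a constant of order $k_1^2$.

The resulting solution lies in the strip, so it extends to all $k$ and approaches the NGFP. This proves result 4. In the terminology of \cite{rs}, the trajectories with $\Lambda_0<0$ are of Type Ia. The one with $\Lambda_0=0$ is the Type IIa separatrix, which joins the NGFP to the Gaussian fixed point. By \eqref{closed}, all of them solve \eqref{flow} to all orders in the derivative expansion.

\section{Summary}\label{s6}

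We have shown that conformally reduced gravity can be asymptotically safe at all orders of the derivative expansion of its single-metric flow. For cutoffs built from the conformal Laplacian and satisfying (C1) and (C2), the Einstein--Hilbert ansatz generates no further invariants. Under the condition \eqref{crit}, its NGFP has exactly two relevant directions among all local curvature invariants.

The cutoff enters the exponents only through $\kappa$. Eliminating it gives the relations
\begin{equation}
\theta=4-2n-\frac{4-\theta_\lambda}6\,h ,
\end{equation}
which hold for the whole class of cutoffs. The numbers $h$ are one-loop anomalous dimensions of $\phi^4$-theory, continued to negative powers of the field.

Several questions remain open. We have not treated the remainder that lies beyond all orders of the derivative expansion, nor the interacting flow with the full dependence on both $f$ and $\chib$. On other conformal classes the trace $\zeta$ is in general non-local, and our closure argument does not apply. Finally, the result says nothing about regular cutoffs or about the remaining modes of the metric. Within these limits, it shows that the mechanism proposed in \cite{rw} can sustain a predictive fixed point however many derivatives are included.

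\end{document}
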